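\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}

\theoremstyle{definition}
\newtheorem{mydef}{\textbf{Definition}}[section]
\newtheorem{myeg}[mydef]{\textbf{Example}}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{\textbf{Theorem}}
\newtheorem{lem}[mydef]{\textbf{Lemma}}
\numberwithin{equation}{section}

\begin{document}

\title{Hyperfields with Small Sums are Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krasner asked whether every hyperfield is the quotient of a field by a multiplicative subgroup.
It is now known that almost all finite hyperfields are counterexamples.
This paper shows that the answer becomes yes when sums are small compared with the hyperfield.
An infinite hyperfield whose sums are all finite is the quotient of a field by a finite group.
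A finite hyperfield with $r$ nonzero elements, whose largest sum has $k$ elements, is a quotient of the field with $kr+1$ elements as soon as $r\geq Ck^4$, for an absolute constant $C$.
This holds even if multiplication is not assumed commutative, and the exponent $4$ cannot be lowered below $2$.
It leads to a dichotomy: a finite hyperfield with $r^{1+o(1)}$ blocks is either a quotient of a finite field or has $|1-1|=r^{1-o(1)}$.
We also show that a hyperfield is a quotient iff it has an extension of degree at least four.
\end{abstract}

\maketitle

\section{Introduction}

A hyperfield is like a field, but the sum of two elements is a set.
The basic examples are Krasner's quotients $F/G$, where $F$ is a field and $G$ is a subgroup of $F^\times$ (see Example \ref{quotient example}).
Krasner \cite{Krasner} asked whether there are any others, and Massouros \cite{Massouros} showed that there are.
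Baker and Jin \cite{BakerJin} conjectured that almost all finite hyperfields are nonquotient.
Hobby \cite{Hobby} obtained this for even orders, and Le and Lowen \cite{LeLowen} proved it for all orders.

These counting results rest on the fact that associativity costs almost nothing when sums are large.
Hobby describes the addition of a hyperfield by a set of {\em blocks}, and shows that any choice of blocks making all sums large enough gives a hyperfield.
He also observes that sparse choices usually fail.
This leaves the question of what the sparse hyperfields are.
Our answer is that associativity is then strong enough to force an underlying field to exist.

Two special classes were already known to behave this way.
Connes and Consani \cite{CC} treat hyperfields with $1+1=\{0,1\}$.
These are projective geometries, and in dimension at least three they are quotients, by theorems of Veblen--Young and Karzel.
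Bowler and Su \cite{BowlerSu} classify the hyperfields in which every sum other than $x-x$ is a single element.
Our results on small sums assume nothing about the form of any sum.

Section 2 fixes notation and proves two short lemmas that are used throughout.

Section 3 characterizes the quotient hyperfields.
Theorem \ref{degree four theorem} says that a hyperfield is a quotient iff it has an extension containing four elements that are linearly independent over it.
This is analogous to the fact that a projective plane is Desarguesian iff it is a plane of a projective $3$-space.
We deduce it from the theorem of Connes and Consani.
It gives Theorem \ref{infinite theorem}: {\em every infinite hyperfield whose sums are finite is the quotient of a field by a finite group.}

Section 4 contains the main result, Theorem \ref{main theorem}.
Let $H$ be a finite hyperfield with $r$ nonzero elements, and let $k$ be the largest size of a sum $x+y$.
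There is an absolute constant $C$ so that
\[
r\geq C\,k^3\,|1-1| \qquad\text{implies}\qquad H\cong \mathbb F_{kr+1}/G \quad\text{with } |G|=k .
\]
In particular this applies when $r\geq Ck^4$, and then $H$ is determined by the two numbers $r$ and $k$.
So for each $k$, only finitely many hyperfields with all sums of size at most $k$ are nonquotient.
The proof does not use commutativity of multiplication, so it also extends Wedderburn's theorem on finite division rings to this setting.

Here there is no projective geometry to start from, and the field has to be built.
Its elements turn out to be, up to a small correction, the pairs that make up the blocks of $H$.
The nearest earlier work that we know is that of Muzychuk and Ponomarenko \cite{MP}, who show that a pseudocyclic association scheme comes from a Frobenius group when its rank is large compared with its valency.
They are given a set of points and its intersection numbers.
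A hyperfield supplies neither, and most of our work goes into producing the points.

Section 5 replaces the bound on every sum by a bound on the number of blocks.
Theorem \ref{dichotomy theorem} says that for every $\alpha>0$ there is a $c>0$ so that {\em a large hyperfield with at most $r^{1+c}$ blocks is either a quotient of a finite field, or has $|1-1|>r^{1-\alpha}$.}
Both cases occur.

Section 6 shows that some polynomial bound on the sums is needed.
For large odd $r$, there are at least $2^{r^{3/2}/7}$ nonquotient hyperfields with all sums of size at most $22\sqrt r$.
Thus nonquotient hyperfields first appear when $k$ has order between $r^{1/4}$ and $r^{1/2}$.
We do not determine the exact exponent.

\section{Preliminaries}

\begin{mydef}
A {\em hyperfield} is a set $H$ with an element $0$, a multiplication, and an addition taking values in the nonempty subsets of $H$, so that the following hold.
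\begin{enumerate}
\item $H^\times=H\setminus\{0\}$ is an abelian group, and $0x=x0=0$.
\item Addition is commutative and associative, and $0+x=\{x\}$.
\item Each $x$ has a unique negative $-x$ with $0\in x+(-x)$, and $x\in y+z$ iff $z\in x-y$.
\item $x(y+z)=xy+xz$ and $(y+z)x=yx+zx$.
\end{enumerate}
If $H^\times$ is allowed to be nonabelian, we call $H$ a {\em skew hyperfield}.
\end{mydef}

For subsets $A$ and $B$, we write $A+B$ for the union of the sums $a+b$, and $AB$ for the set of products $ab$.
We also put $A^*=A\setminus\{0\}$.
The set $1-1$ will always be called $E$, so that $a-a=aE$.

\begin{myeg}\label{quotient example}
Let $F$ be a field and $G\leq F^\times$.
The set $F/G$ of orbits is a hyperfield, where $[u][v]=[uv]$ and $[u]+[v]=\{[u+gv]\colon g\in G\}$.
A hyperfield isomorphic to one of these is a {\em quotient}.
Note that every sum in $F/G$ has at most $|G|$ elements.
The same construction can be applied with a hyperfield in place of $F$.
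\end{myeg}

To show that $H\cong F/G$, it is enough to find a surjective homomorphism $\ell\colon F^\times\to H^\times$ with kernel $G$ so that, putting $\ell(0)=0$, we have the following.
\begin{enumerate}
\item[(Q1)] $\ell(u+v)\in\ell(u)+\ell(v)$ for all $u,v\in F$.
\item[(Q2)] If $a,b,c\in H^\times$ and $c\in a+b$, then $(a,b,c)=(\ell(u),\ell(v),\ell(u+v))$ for some $u,v\in F$.
\end{enumerate}

Associativity will mostly be used in the following form.

\begin{lem}\label{exchange lemma}
In a skew hyperfield, $a+b$ meets $c+d$ iff $a-c$ meets $d-b$.
\end{lem}

\begin{proof}
Both statements say that $0\in a+b-c-d$.
\end{proof}

For distinct $t,t'\in H$, let
\[
W(t,t')=\{s\varepsilon^{-1}\colon s\in t-t',\ \varepsilon\in E^*\}\subseteq H^\times .
\]
Since $E=-E$, this set is symmetric in $t$ and $t'$.

\begin{lem}\label{two elements lemma}
In a skew hyperfield, if $a+b$ contains distinct elements $t$ and $t'$, then $a\in W(t,t')$.
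\end{lem}

\begin{proof}
The element $b$ is in both $t-a$ and $t'-a$.
So $t-t'$ meets $a-a=aE$.
A common element is nonzero, since $t\neq t'$.
\end{proof}

In particular, a hyperfield with $E=\{0\}$ is a field.

Following \cite{Hobby}, let $\pi=\{(x,y)\in H^\times\times H^\times\colon y\in x+1\}$.
The {\em blocks} of a hyperfield $H$ are the orbits on $\pi$ of the group generated by $(x,y)\mapsto(-y,-x)$ and $(x,y)\mapsto(x^{-1},x^{-1}y)$.
Each has at most six pairs.
They correspond to the hexagons of \cite{LeLowen}.

\begin{mydef}\label{parameters definition}
For a finite skew hyperfield $H$, we put
\[
r=|H^\times|,\qquad k=\max_{x,y\in H}|x+y|,\qquad e=|E|,\qquad p=|\pi| .
\]
We call $k$ the {\em width} of $H$.
\end{mydef}

Thus $e\leq k$ and $p\geq r-1$, and every set $W(t,t')$ has at most $ke$ elements.

\section{Extensions of hyperfields}

\begin{mydef}
A {\em subhyperfield} of a hyperfield $H$ is a subset $H_0$ containing $0$ and $-1$, so that $H_0^*$ is a subgroup of $H^\times$ and $x+y\subseteq H_0$ for all $x,y\in H_0$.
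We then call $H$ an {\em extension} of $H_0$.
Elements $x_1,\dots,x_m$ of $H$ are {\em independent over $H_0$} if $0\in a_1x_1+\dots+a_mx_m$ with all $a_i\in H_0$ implies that all $a_i$ are $0$.
The extension has {\em degree at least $m$} if there are $m$ such elements.
\end{mydef}

These are the strong extensions of Creech \cite{Creech}.
We need the following result from Section 3 of \cite{CC}.
There, a hyperfield with $1+1=\{0,1\}$ is identified with a projective geometry, and is shown to have the form $F/K^\times$ if that geometry is Desarguesian of dimension at least two.
Four independent elements make the dimension at least three, and then Desargues' theorem is automatic.

\begin{mythm}[Connes--Consani]\label{CC theorem}
Let $P$ be a hyperfield with $1+1=\{0,1\}$ which has degree at least four over $\{0,1\}$.
Then $P\cong F/K^\times$ for some fields $K\subseteq F$ with $[F:K]\geq4$.
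\end{mythm}

We extend this to an arbitrary base.
The method, moving elements along the lines of a projective space, is related to the computation of the Tutte group of a projective space by Dress and Wenzel \cite{DW}.

\begin{mythm}\label{degree four theorem}
Let $H$ be an extension of $H_0$ of degree at least four.
Then there are fields $K\subseteq F$ and a group $G\leq K^\times$ with $H\cong F/G$ and $H_0\cong K/G$.
Consequently, a hyperfield is a quotient iff it has an extension of degree at least four.
\end{mythm}

\begin{proof}
The last sentence follows from the rest, since $K(T)/G$ is an extension of $K/G$ in which the powers of $T$ are independent.

If $E=\{0\}$ then $H$ and $H_0$ are fields, and we are done.
Otherwise $P=H/H_0^\times$ has $1+1=\{0,1\}$, and elements independent over $H_0$ have images independent over $\{0,1\}$.
So we may identify $P$ with $F/K^\times$ as in Theorem \ref{CC theorem}.
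Say that $x\in H^\times$ {\em lies over} $u\in F^\times$ if they have the same image in $P$.
Independence of elements of $F$ will mean linear independence over $K$.

We first claim the following.
\begin{enumerate}
\item[($*$)] If $u,v\in F$ are independent and $x$ lies over $u$, there is exactly one pair $(y,z)$ with $y$ over $v$, with $z$ over $u-v$, and with $x\in y+z$.
\end{enumerate}
Such a pair exists by the definition of addition in $P$.
Any other one has the form $(ay,bz)$ with $a,b\in H_0^\times$, and then $y(1-a)$ meets $z(b-1)$ by Lemma \ref{exchange lemma}.
Since $yH_0\cap zH_0=\{0\}$, this gives $a=b=1$.

Write $\tau_{uv}(x)=y$ in the situation of ($*$).
Reversibility shows that $\tau_{vu}$ is the inverse of $\tau_{uv}$.
Now let $u,v,w$ be independent, and put $y=\tau_{uv}(x)$ and $z=\tau_{vw}(y)$.
There are $a\in x-y$ over $u-v$ and $b\in y-z$ over $v-w$.
Then $y$ is in both $x-a$ and $z+b$, so some $c$ is in both $x-z$ and $a+b$.
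This $c$ is nonzero, and lies over a vector in both of the planes $\langle u,w\rangle$ and $\langle u-v,v-w\rangle$.
So it lies over $u-w$, and we have shown
\begin{equation}\label{cocycle}
\tau_{vw}\tau_{uv}=\tau_{uw}.
\end{equation}

For arbitrary $u,v\in F^\times$, define $\tau_{uv}=\tau_{wv}\tau_{uw}$ using any $w\notin\langle u,v\rangle$.
By \eqref{cocycle}, this extends the old definition, and does not change if $w$ is replaced by a vector outside $\langle u,v,w\rangle$.
Since $[F:K]\geq4$, any two choices of $w$ have a common replacement, so $\tau_{uv}$ is well defined.
Choosing the auxiliary vector outside the span of three given ones shows that \eqref{cocycle} now holds for all triples.

Put $\ell(u)=\tau_{1u}(1)$ and $\ell(0)=0$.
Then $\ell(u)$ lies over $u$, and $\tau_{uv}(\ell(u))=\ell(v)$.
The roles of $v$ and $u-v$ in ($*$) are symmetric, so the pair belonging to $x=\ell(u)$ is $(\ell(v),\ell(u-v))$.
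Thus (Q1) holds for independent vectors.
By ($*$), this property and $\ell(1)=1$ determine $\ell$ among maps sending each $u$ to an element over $u$.
Applying this to the map $u\mapsto\ell(wu)\ell(w)^{-1}$ shows that $\ell$ is multiplicative.

Next suppose that $\ell(u)\in y+z$, where $y$ and $z$ are independent over $H_0$.
Passing to $P$, we can write $u=v+w$ with $y$ over $v$ and $z$ over $w$.
Then ($*$) gives
\begin{equation}\label{lifting}
u=v+w,\qquad \ell(v)=y,\qquad \ell(w)=z .
\end{equation}
Every $y\in H^\times$ occurs in such a relation: take $\ell(u)\notin yH_0$ and any $z\in\ell(u)-y$.
So $\ell$ is onto, and (Q2) holds for independent summands.

It remains to treat sums inside a set $L=\ell(v)H_0$, with $v\neq0$.
Let $t\in F\setminus Kv$.
We claim that
\begin{equation}\label{cancellation}
s\in Kv,\quad c\in L,\quad \ell(t+s)\in\ell(t)+c\qquad\text{imply}\qquad c=\ell(s).
\end{equation}
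If $c=0$ then $t+s\in Kt$, so $s=0$.
If $c\neq0$, then \eqref{lifting} gives $t+s=t'+s'$ with $t'\in Kt$, $s'\in Kv$ and $\ell(s')=c$, and necessarily $s'=s$.

For $w\in K^\times v$ we have $\ell(t+v+w)\in\ell(t+v)+\ell(w)\subseteq\ell(t)+(\ell(v)+\ell(w))$.
So \eqref{cancellation} gives $\ell(v+w)\in\ell(v)+\ell(w)$, which completes (Q1).
Conversely, let $c\in y+z$ with $y,z\in L^*$.
Pick $u$ with $\ell(u)\in\ell(t)+c\subseteq(\ell(t)+y)+z$.
The set $\ell(t)+y$ is disjoint from $L$, so we may use \eqref{lifting} twice.
This gives $u=t'+v'+w'$ with $\ell(t')=\ell(t)$, $\ell(v')=y$ and $\ell(w')=z$.
Then \eqref{cancellation}, with $t'$ in place of $t$, gives $c=\ell(v'+w')$.
This completes (Q2).

So $H\cong F/G$ with $G=\ker\ell$.
Since $\ell^{-1}(H_0)=K$, we also have $G\leq K^\times$ and $H_0\cong K/G$.
\end{proof}

\begin{mythm}\label{infinite theorem}
Let $H$ be an infinite hyperfield.
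\begin{enumerate}
\item If every sum in $H$ is finite, then $H\cong F/G$ for a field $F$ and a finite group $G$.
\item If there is a cardinal $\kappa<|H|$ so that every sum has at most $\kappa$ elements, then $H$ is a quotient.
\end{enumerate}
\end{mythm}

\begin{proof}
For (1), consider the conditions $0\notin a_1x_1+\dots+a_4x_4$, one for each nonzero $(a_1,\dots,a_4)\in H^4$.
Finitely many of them can be satisfied in $H$ by choosing $x_1,\dots,x_4$ in turn, since a condition whose last nonzero coefficient is $a_j$ excludes only finitely many values of $x_j$.
By the compactness theorem, they can all be satisfied in an elementary extension $H'$ of $H$, where addition is viewed as a ternary relation.
A finite sum gains no new elements in $H'$.
So $H$ is a subhyperfield of $H'$, and Theorem \ref{degree four theorem} gives $H\cong F/G$.

As $E$ is finite, there is a $u\in F^\times$ whose class is not in $E^*(E^*)^{-1}$.
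Suppose $1+gu=h(1+g'u)$ with $g,g',h\in G$.
Then $1-h=u(hg'-g)$, and the choice of $u$ forces $h=1$ and $g=g'$.
So the sum $[1]+[u]$ has exactly $|G|$ elements, and $G$ is finite.

For (2) we may assume $\kappa$ is infinite.
The smallest subhyperfield $H_0$ then has at most $\kappa$ elements, and so does $H_0x_1+H_0x_2+H_0x_3$ for any $x_1,x_2,x_3$.
Thus $H$ has degree at least four over $H_0$.
\end{proof}

\section{Finite hyperfields with small sums}

In this section $H$ is a finite skew hyperfield, and $r$, $k$, $e$ and $p$ are as in Definition \ref{parameters definition}.

\begin{mythm}\label{main theorem}
There is an absolute constant $C$ with the following property.
If $r\geq Ck^3e$, then $kr+1$ is a prime power and $H\cong\mathbb F_{kr+1}/G$, where $G$ is the subgroup of order $k$.
In particular, $H$ is commutative.
\end{mythm}

Here is the idea.
If $H=F/G$ with quotient map $\ell$, we can regard $\ell(u-v)$ as a distance between the points $u$ and $v$ of $F$.
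When $G$ is small, most points are determined by their distances from $0$ and $1$, and these two distances form a pair in $\pi$.
So we take the pairs in $\pi$ as points, and use associativity to define distances between them.
Most triangles behave correctly, and a majority vote repairs the rest.
The resulting space has a sharply $2$-transitive group of similarities, which gives the field.

First we must know that there are enough pairs.
Let $f(x)=|1+x|$ for $x\in H^\times$.
Then $f$ has maximum $k$, and its values add up to $p+1$.

\begin{mydef}
Let $\rho,s\in H^\times$.
We call $s$ {\em $\rho$-regular} if there are at most $f(\rho)/2$ two-element subsets $\{t,t'\}$ of $1+\rho$ with $-\rho s\in W(t,t')$.
\end{mydef}

\begin{lem}\label{average lemma}
Suppose that $r\geq100$, and that for each $\rho$ at most $r/100$ elements fail to be $\rho$-regular.
Then $kr\leq21p$.
These hypotheses hold if $r\geq100k^2e$.
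\end{lem}

\begin{proof}
Let $s$ be $\rho$-regular and let $z\in(1+s)^*$.
Then $\rho\in\rho z-\rho s$, so $1+\rho$ is covered by the sets $w-\rho s$ with $w\in1+\rho z$.
Split $1+\rho$ accordingly into at most $f(\rho z)$ parts.
At least $f(\rho)-f(\rho z)$ two-element subsets lie inside a part, and Lemma \ref{two elements lemma} applies to each of them.
Thus
\begin{equation}\label{transfer}
f(\rho z)\geq f(\rho)/2 .
\end{equation}

Write $\sigma=p+1$.
For each $s\neq-1$, choose $z_s\in1+s$, and note that $z_ss^{-1}\in1+s^{-1}$.
The map $(\rho,s)\mapsto(\rho z_s,\rho z_ss^{-1})$ is injective.
For each $\rho$, there are at least $0.97r$ elements $s\neq-1$ with both $s$ and $s^{-1}$ being $\rho$-regular.
So \eqref{transfer} gives
\[
\sigma^2=\sum_{x,y}f(x)f(y)\geq\frac{0.97r}{4}\sum_\rho f(\rho)^2,
\qquad\text{and hence}\qquad \sum_\rho f(\rho)^2\leq\frac{5\sigma^2}{r}.
\]

Now fix $\rho$ with $f(\rho)=k$.
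By the Cauchy--Schwarz inequality, the sum of $f(s)$ over the $s$ that are not $\rho$-regular is at most $\sigma/4$.
So at least $\sigma/2$ pairs $(s,z)\in\pi$ have $s$ $\rho$-regular.
Each $z$ is the second entry of at most $f(-z)$ pairs.
Using \eqref{transfer} and Cauchy--Schwarz again, we get
\[
\frac{\sigma}{2}\cdot\frac k2\leq\sum_{(s,z)\in\pi}f(\rho z)\leq\sum_zf(-z)f(\rho z)\leq\frac{5\sigma^2}{r}.
\]
Thus $kr\leq20\sigma\leq21p$.

Finally, $1+\rho$ has at most $f(\rho)^2/2$ two-element subsets, and each is counted for at most $ke$ values of $s$.
So at most $f(\rho)ke\leq k^2e$ elements fail to be $\rho$-regular.
\end{proof}

For the rest of this section, we assume that $\delta=k^3e/r$ is less than a sufficiently small absolute constant.
We write $o(1)$ for any quantity bounded by a function of $\delta$ alone which tends to $0$ with $\delta$, and $o(p)$ for $o(1)\cdot p$.
Lemma \ref{average lemma} gives
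\begin{equation}\label{small}
k^4e\leq21\delta p=o(p),
\end{equation}
and all of the estimates below come from this and $e\leq k$.

It is convenient to reverse the pairs in $\pi$, so let
\[
X=\{u=(u_0,u_1)\in H^\times\times H^\times\colon 1\in u_0-u_1\}.
\]
Then $|X|=p$, and either entry of a pair in $X$ leaves at most $k$ choices for the other.
For $u,v\in X$, let
\[
M(u,v)=(u_0-v_0)\cap(u_1-v_1),\qquad m(u,v)=|M(u,v)^*| .
\]
The set $M(u,v)$ is nonempty by Lemma \ref{exchange lemma}, and contains $0$ iff $u=v$.
Choose $d(u,v)\in M(u,v)$ once and for all, with $d(u,u)=0$ and $d(v,u)=-d(u,v)$.
There is usually only one choice.

\begin{lem}\label{unique distance lemma}
The sum of $m(u,v)$ over all $(u,v)\in X^2$ with $m(u,v)\geq2$ is at most $4k^3ep$, which is $o(p^2)$.
\end{lem}

\begin{proof}
Consider classes of quadruples $(a,b,a',b')$ of nonzero elements under left multiplication by $H^\times$.
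For each class, let $m_1$ and $m_2$ be the numbers of nonzero elements in $(a-b)\cap(a'-b')$ and in $(a-a')\cap(b-b')$.
A class contains exactly $m_1$ quadruples $(u_0,u_1,v_0,v_1)$ with $u,v\in X$, and these have $m(u,v)=m_2$.

It follows that $\sum m_1(m_1-1)$ counts the triples $(u,g,v)$ where $g\neq0,1$ is in both $u_0-u_1$ and $v_0-v_1$.
There are $p$ choices for $u$, at most $k$ for $g$, at most $ke$ for $v_0\in W(1,g)$, and at most $k$ for $v_1$.
So $\sum m_1(m_1-1)\leq k^3ep$, and by symmetry the same bound holds for $m_2$.
When $m_2\geq2$, we have $m_1m_2\leq2m_1(m_1-1)+2m_2(m_2-1)$.
Summing this proves the lemma.
\end{proof}

\begin{lem}\label{most triangles lemma}
\begin{enumerate}
\item There is a set of pairs in $X^2$, called {\em good}, which omits only $o(p^2)$ pairs, so that for any $u\in X$ and $t\in H$ at most $k$ good pairs $(u,v)$ have $d(u,v)=t$.
\item For all but $o(p^3)$ triples $(u,v,w)\in X^3$, we have $d(u,w)\in d(u,v)+d(v,w)$.
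\end{enumerate}
\end{lem}

\begin{proof}
For $u\neq v$, put $t=d(u,v)$, and define
\[
u'=(u_0^{-1},\,-u_0^{-1}u_1),\qquad v'=(u_0^{-1}v_0,\,-u_0^{-1}t).
\]
These are in $X$, because $u_0\in1+u_1$ and $u_0\in v_0+t$.
Since $v_1$ is in both $v_0-1$ and $u_1-t$, we have $u_0^{-1}v_1\in M(v',u')$.
Call $(u,v)$ good if $m(v',u')=1$.
The pair $(u,v)$ can be recovered from $u'$, $v'$ and $u_0^{-1}v_1$, so by Lemma \ref{unique distance lemma} all but $o(p^2)$ pairs are good.
Given $u$ and $t$, there are at most $k$ choices for $v_0\in u_0-t$.
These determine $u'$ and $v'$, and for a good pair they then determine $v_1$.
This proves (1).

For (2), we may fix $u\neq w$ with $m(u,w)=1$, since only $o(p^2)$ pairs are not of this kind.
For any $v$ and for $i=0,1$, the element $v_i$ is in both $u_i-d(u,v)$ and $w_i+d(v,w)$.
By Lemma \ref{exchange lemma}, there are elements
\[
t_i\in(u_i-w_i)\cap\bigl(d(u,v)+d(v,w)\bigr),\qquad i=0,1 .
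\]
If $t_0=t_1$, this element is in $M(u,w)=\{d(u,w)\}$, as desired.
Otherwise $d(u,v)\in W(t_0,t_1)$.
This puts $d(u,v)$ in a set of at most $k^2\cdot ke$ elements depending only on $u$ and $w$.
By (1), that happens for at most $k^4e=o(p)$ elements $v$ with $(u,v)$ good.
Only $o(p^3)$ triples have $(u,v)$ not good, so we are done.
\end{proof}

We want a space where all triangles are correct.
The name below is borrowed from the theory of relation algebras \cite{HH}.

\begin{mydef}
A {\em network} is a finite set $V$ of {\em points} with a {\em distance} $D\colon V\times V\to H$, so that
\[
D(P,Q)=0\text{ iff }P=Q,\qquad D(Q,P)=-D(P,Q),\qquad D(P,R)\in D(P,Q)+D(Q,R).
\]
It is {\em thin} if for each point $A$ and each $a\in H$, at most $k$ points $P$ have $D(P,A)=a$.
\end{mydef}

If $D(B,A)=1$, every point $P$ other than $A$ and $B$ has {\em coordinates} $(D(P,A),D(P,B))\in X$.
If $P$ and $Q$ have coordinates $u$ and $v$, then $D(P,Q)\in M(u,v)$.

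\begin{lem}\label{thin lemma}
\begin{enumerate}
\item If a network has a point $O$ so that $D(P,O)$ takes more than $k^2e^2$ values, then the network is thin.
\item In a thin network with $D(B,A)=1$, all but at most $k^2e^2+2$ points have coordinates that are shared with no other point.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z=E^*(E^*)^{-1}$.
Suppose distinct points $P$ and $Q$ have the same distance $a$ from a point $A$, and the same distance $b$ from a point $B$.
Then $D(P,Q)$ is a nonzero element of $aE\cap bE$, so $b\in aZ$.
Hence
\begin{equation}\label{special}
D(B,A)\in a-b\subseteq a(1-Z),\qquad\text{where } |1-Z|\leq ke^2 .
\end{equation}
In (2), this leaves at most $ke^2$ values of $a$, and so at most $k^2e^2$ such points $P$.

For (1), let $A$ and $a$ be given.
Since $D(P,O)\in D(P,A)+D(A,O)$, the distance from $A$ takes more than $ke^2$ values.
So there is a point $B$ with $D(B,A)\notin a(1-Z)$.
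By \eqref{special}, the points at distance $a$ from $A$ all have different distances from $B$.
These distances lie in $a-D(B,A)$, so there are at most $k$ of them.
\end{proof}

The next step is a majority vote, of the kind used by Blum, Luby and Rubinfeld \cite{BLR} to correct approximate homomorphisms.
We describe a point by the list of its distances to the elements of $X$.

\begin{mydef}
Let $\Omega\subseteq X$ with $|\Omega|\geq p/2$.
A function $\phi\colon\Omega\to H$ is a {\em profile} if the following hold.
\begin{enumerate}
\item There is a set $\Omega_\phi\subseteq\Omega$ with $|\Omega_\phi|\geq0.99|\Omega|$ on which $\phi$ takes each value at most $k$ times.
\item We have $d(w',w)\in\phi(w)-\phi(w')$ for at least $0.99|\Omega|^2$ pairs $(w,w')\in\Omega^2$.
\end{enumerate}
\end{mydef}

\begin{lem}\label{profile lemma}
For any profiles $\phi$ and $\psi$ on $\Omega$, there is a unique element $D(\phi,\psi)$ that lies in $\phi(w)-\psi(w)$ for at least $0.9|\Omega|$ elements $w$.
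After identifying profiles with $D(\phi,\psi)=0$, the profiles form a network $V_\Omega$.
\end{lem}

\begin{proof}
Let $S_w=\phi(w)-\psi(w)$.
If $(w,w')$ satisfies condition (2) for both profiles, then $\phi(w)-\phi(w')$ meets $\psi(w)-\psi(w')$, so $S_w$ meets $S_{w'}$.
For $t\in H$, let $\mu(t)$ be the number of $w\in\Omega_\phi$ with $t\in S_w$, divided by $|\Omega|$.
Then
\[
\sum_t\mu(t)\leq k\qquad\text{and}\qquad\sum_t\mu(t)^2\geq0.96 .
\]
By Lemma \ref{two elements lemma}, two distinct elements lie together in $S_w$ for at most $k^2e$ elements $w\in\Omega_\phi$.
This already shows that $D(\phi,\psi)$ is unique if it exists.

List the values $\mu(t)$ as $\mu_1\geq\mu_2\geq\dots$, padded with zeroes, and let $j=100k$.
Inclusion-exclusion and \eqref{small} give
\[
\mu_1+\dots+\mu_j\leq1+j^2k^2e/|\Omega|\leq1.01 .
\]
So $\mu_i\leq1.01/j$ for $i>j$, and we get $0.96\leq1.01\mu_1+1.01k/j$.
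Thus $\mu_1>0.9$, which proves existence.

Uniqueness gives $D(\phi,\phi)=0$ and $D(\psi,\phi)=-D(\phi,\psi)$.
Given a third profile $\chi$, put $a=D(\phi,\psi)$, $b=D(\psi,\chi)$ and $c=D(\phi,\chi)$.
More than half of the $w\in\Omega$ lie in $\Omega_\phi$ and satisfy
\[
a\in\phi(w)-\psi(w),\qquad b\in\psi(w)-\chi(w),\qquad c\in\phi(w)-\chi(w).
\]
For these $w$, the sets $\phi(w)-a$ and $\chi(w)+b$ both contain $\psi(w)$.
So $\phi(w)-\chi(w)$ contains some $t\in a+b$.
If $c\notin a+b$, this gives $\phi(w)\in W(t,c)$.
That is possible for at most $k^3e=o(p)$ elements of $\Omega_\phi$, a contradiction.
Thus $c\in a+b$.
This rule also shows that distance $0$ is an equivalence relation, and that $D$ is well defined on its classes.
\end{proof}

A thin network has at most $kr+1$ points.
Call it {\em complete} if no thin network has more points than it does.

\begin{lem}\label{complete lemma}
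\begin{enumerate}
\item A complete network has at least $(1-o(1))p$ points.
\item Let $(V,D)$ and $(V',D')$ be complete, with $D(B,A)=D'(B',A')=1$.
Then there is a distance-preserving bijection $V\to V'$ taking $A$ to $A'$ and $B$ to $B'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\Omega=X$.
By Lemma \ref{most triangles lemma}, the function $\phi_u(w)=d(u,w)$ is a profile for all but $o(p)$ elements $u$.
The functions $\psi_0(w)=-w_0$ and $\psi_1(w)=-w_1$ are profiles as well.
We have $u_i\in d(u,w)+w_i$ for every $w$, so $D(\phi_u,\psi_i)=u_i$.
Thus the profiles $\phi_u$ are distinct points of $V_X$, and their distances from $\psi_0$ take at least $(1-o(1))p/k$ values.
By \eqref{small} and Lemma \ref{thin lemma}, the network $V_X$ is thin.

For (2), let $\Omega$ be the set of $w\in X$ that are the coordinates of exactly one point $P_w$ of $V$ and exactly one point of $V'$.
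By (1) and Lemma \ref{thin lemma}, we have $|\Omega|=(1-o(1))p$.
By Lemma \ref{unique distance lemma}, we have $D(P_{w'},P_w)=d(w',w)$ for all but $o(p^2)$ pairs in $\Omega^2$.
So for every $P\in V$, the function $w\mapsto D(P,P_w)$ is a profile.
Since $D(P,Q)\in D(P,P_w)-D(Q,P_w)$ for all $w$, this gives a distance-preserving map $V\to V_\Omega$.

We get a map $V'\to V_\Omega$ in the same way.
The points $A$ and $A'$ both have the profile $w\mapsto-w_0$, and the points $B$ and $B'$ both have $w\mapsto-w_1$.
The distance from $A$ takes at least $|V|/k$ values, so $V_\Omega$ is thin by Lemma \ref{thin lemma}.
As $V$ and $V'$ are complete, both maps are bijections.
\end{proof}

\begin{lem}\label{field lemma}
There are a finite field $F$ and a homomorphism $\ell\colon F^\times\to H^\times$ which satisfies {\rm(Q1)} and has kernel of order at most $k$, so that all but $o(p)$ elements of $X$ have the form $(\ell(u),\ell(u-1))$.
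\end{lem}

\begin{proof}
Let $(V,D)$ be a complete network.
For $\lambda\in H^\times$, the distances $\lambda D$ and $D\lambda$ also give complete networks.
In particular, we may assume there are points with $D(B,A)=1$.

Let $\mathcal L$ be the group of permutations of $V$ that multiply all distances on the left by a constant.
Define $\mathcal R$ similarly on the right, and let $\mathcal I$ be the group of distance-preserving permutations.
Applying Lemma \ref{complete lemma} to rescaled copies of $V$ shows that $\mathcal L$ and $\mathcal R$ are $2$-transitive.

They are sharply $2$-transitive.
For suppose that an element $g$ of either group fixes $A$ and $B$.
Then $g\in\mathcal I$, and $g$ fixes all but $o(p)$ points by Lemma \ref{thin lemma}.
For any point $P$ and any fixed point $Q$, we have $D(P,gP)\in D(P,Q)E$.
As $Q$ varies, $D(P,Q)$ takes more than $e$ values.
This forces $D(P,gP)=0$, so $g$ is the identity.

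In a finite sharply $2$-transitive group, the identity and the elements without fixed points form a regular normal elementary abelian subgroup \cite[Section 3.4]{DM}.
It is minimal normal and self-centralizing, so it lies in every nontrivial normal subgroup.
Now $\mathcal I$ is normal of index at most $r$ in both $\mathcal L$ and $\mathcal R$, and these groups have order $|V|(|V|-1)>r$.
So $\mathcal L$ and $\mathcal R$ have the same regular normal subgroup, and it lies in $\mathcal I$.
Use it to make $V$ an elementary abelian group with zero element $A$.
Then translations preserve distances, and the stabilizers $L=\mathcal L_A$ and $R=\mathcal R_A$ are groups of automorphisms of $V$, each regular on the nonzero elements.
The stabilizer $G=\mathcal I_A$ has order at most $k$, since $V$ is thin.

We claim that $L$ is abelian.
The commutator of an element of $L$ with an element of $R$ preserves distances, so it is in $G$.
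Thus an element of $L$ has at most $k$ conjugates under $R$.
Given $g,g'\in L$, their common centralizer $N$ in $R$ therefore has
\[
|N|\geq(|V|-1)/k^2\geq|V|^{1/2},
\]
using \eqref{small}.
Every nonzero $N$-invariant subgroup of $V$ has more than $|N|$ elements, so $V$ is not a direct sum of two of them.
Since $|N|$ divides $|V|-1$, Maschke's theorem shows that $V$ is irreducible under $N$.
By the theorems of Schur and Wedderburn, $\operatorname{End}_N(V)$ is a field.
It contains $g$ and $g'$, which proves the claim.

Now $F=\operatorname{End}_L(V)$ is a field containing $L$.
The additive map $F\to V$ given by $u\mapsto uB$ is injective, and is onto because $L$ is transitive on nonzero elements.
So $F^\times=L$.
Let $\ell(u)=D(uB,A)$, which for $u\neq0$ is the constant by which $u$ multiplies distances.
Then $\ell$ is a homomorphism with kernel $G$, and $D(uB,vB)=\ell(u-v)$.
The triangle rule for $D$ is now (Q1).
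The point $uB$ has coordinates $(\ell(u),\ell(u-1))$, and all but $o(p)$ elements of $X$ occur as coordinates by Lemmas \ref{thin lemma} and \ref{complete lemma}.
\end{proof}

It could still happen that $H$ has a few more pairs than those coming from $F$.
We finish by showing that one extra pair would force a great many.

\begin{proof}[Proof of Theorem \ref{main theorem}]
Take $F$ and $\ell$ from Lemma \ref{field lemma}.
Let $Y$ be the set of elements of $X$ that do not have the form $(\ell(u),\ell(u-1))$, so $|Y|=o(p)$.
Fix $y\in Y$.
For $x=(\ell(u),\ell(u-1))\in X\setminus Y$, put $t=d(x,y)\neq0$.
Since $t\in x_i-y_i$, we get two elements of $X$,
\begin{equation}\label{two pairs}
(t^{-1}x_0,\,t^{-1}y_0)\qquad\text{and}\qquad(t^{-1}x_1,\,t^{-1}y_1).
\end{equation}

Suppose the first of these is $(\ell(w),\ell(w-1))$ for some $w\in F$.
Then $v=u-u/w$ has $\ell(u-v)=t$ and $\ell(v)=y_0$.
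The element $s=\ell(v-1)$ lies in $y_0-1$, and differs from $y_1$ because $y\in Y$.
Both $s$ and $y_1$ lie in $x_1-t$, so $x_1\in W(s,y_1)$.
This leaves at most $k\cdot ke$ values for $x_1$, and at most $k^3e$ for $x$.

Similarly, suppose the second is $(\ell(w),\ell(w-1))$.
Then $v=u-(u-1)/w$ has $\ell(u-v)=t$ and $\ell(v-1)=y_1$.
Now $s=\ell(v)$ lies in $y_1+1$ and differs from $y_0$, and both $s$ and $y_0$ lie in $x_0-t$.
So $x_0\in W(s,y_0)$, and again there are at most $k^3e$ such $x$.

Also, at most $k^3e$ elements $x$ have $(x_0-x_1)\cap(y_0-y_1)\neq\{1\}$, since then $x_0\in W(1,s)$ for some $s\in y_0-y_1$.
For each $y$, discard the $x$ of these three kinds.
For the pairs $(x,y)$ that remain, \eqref{two pairs} is an element of $Y^2$.
It determines $(x_0,x_1,y_0,y_1)$ up to a left factor, and the condition $(x_0-x_1)\cap(y_0-y_1)=\{1\}$ determines that factor.
Therefore
\[
|Y|\,(p-|Y|-3k^3e)\leq|Y|^2 .
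\]
Since $|Y|=o(p)$, this forces $Y=\emptyset$.

Every $a\neq0,1$ is the first entry of some element of $X$, so $\ell$ is onto.
If $c\in a+b$ with $a,b,c\in H^\times$, write $c=\ell(w)$ and $(c^{-1}a,-c^{-1}b)=(\ell(u),\ell(u-1))$.
We have $\ell(-1)=-1$ by (Q1), so $a=\ell(wu)$ and $b=\ell(w-wu)$.
This is (Q2), and $H\cong F/G$ with $|G|\leq k$.
Sums in $F/G$ have at most $|G|$ elements, so $|G|=k$ and $|F|=kr+1$.
\end{proof}

\section{Hyperfields with few blocks}

We return to commutative multiplication.
A bound on the number of blocks only controls the average size of a sum, and by itself this does not make a hyperfield a quotient.
To see this, we use the theorem of Bergelson--Shapiro \cite{BS} and Turnwald \cite{Turnwald}, that $G-G=F$ whenever $F$ is an infinite field and $G$ has finite index in $F^\times$.
So a finite quotient of an infinite field has $1-1=H$.

\begin{myeg}
This construction is due to Massouros \cite{Massouros}.
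Let $H^\times$ be any abelian group of order $r\geq4$.
For distinct nonzero $x$ and $y$, put $x+y=\{x,y\}$ and $x+x=H\setminus\{x\}$.
This is a hyperfield with $p=3(r-1)$.
It is not a quotient of an infinite field, since $1\notin1-1$.
If it were $\mathbb F_q/G$, every $u\in\mathbb F_q^\times\setminus G$ would have $1+u\in G$ or $1+u^{-1}\in G$, which gives $r\leq3$.
\end{myeg}

In this example $1-1$ is nearly all of $H$.
We show that a large $1-1$ is the only obstruction.

\begin{mythm}\label{dichotomy theorem}
For every $\alpha>0$ there are $c>0$ and $r_0$ with the following property.
Let $H$ be a finite hyperfield with $r\geq r_0$ and with at most $r^{1+c}$ blocks.
Then either $H$ is a quotient of a finite field, or $|1-1|>r^{1-\alpha}$.
\end{mythm}

Write $\kappa=(p+1)/r\geq1$ for the average value of $f$.
The first step is that $\pi$ cannot be covered by a few rows and columns.

\begin{lem}\label{cover lemma}
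Let $H$ be a finite hyperfield that is not a field.
Suppose $1\in U\subseteq H^\times$, and every pair in $\pi$ has at least one entry in $U$.
Then for every $j\geq1$,
\[
|U|\geq\min\left(\frac{r}{2(j+1)\kappa^j},\ \frac{r^{j/(j+1)}}{2}\right).
\]
\end{lem}

\begin{proof}
As $H$ is not a field, we can choose a nonzero $z(x)\in1+x$ for every $x\in H^\times$.
Pick $x_1,\dots,x_j\in H^\times$ independently and uniformly.
Put $t_0=z(x_1)\cdots z(x_j)$, and $t_h=t_0x_h^{-1}$ for $1\leq h\leq j$.

Fix $h$ with $0\leq h\leq j$.
Let $(y_i,z_i)=(x_i,z(x_i))$ for $i\neq h$, and if $h\geq1$ let $(y_h,z_h)=(x_h^{-1},z(x_h)x_h^{-1})$.
Then $z_i\in1+y_i$ for all $i$, and $t_h=z_1\cdots z_j$.
Expanding one factor at a time gives
\[
t_h\in1+S,\qquad\text{where } S=b_1+\dots+b_j \text{ and } b_i=z_1\cdots z_{i-1}y_i .
\]
The $b_i$ are independent and uniform on $H^\times$.
Adding a uniform element to a set multiplies its size by at most $\kappa$ on average, so the expected size of $S$ is at most $\kappa^j$.
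The distribution of $S$ is invariant under multiplication, so $S$ meets $U$ with probability at most $\kappa^j|U|/r$.
If it does not, then $t_h\in1+w$ where either $w=0$ or $w\in H^\times\setminus U$.
In both cases $t_h\in U$.

So if $|U|\leq r/(2(j+1)\kappa^j)$, then $t_0,\dots,t_j$ all lie in $U$ with probability at least $1/2$.
These elements determine $x_1,\dots,x_j$, giving $|U|^{j+1}\geq r^j/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy theorem}]
Suppose the theorem fails for some $\alpha$, which we may take to be less than $1$.
Then there is a sequence of hyperfields with
\[
r\to\infty,\qquad \kappa=r^{o(1)},\qquad e\leq r^{1-\alpha},
\]
none of which is a quotient of a finite field.
In this proof $o(1)$ refers to that sequence, and $H$ is a sufficiently late term.
Put $\gamma=\alpha/100$.

We claim that every sum of three elements is contained in a union of at most $r^{2\gamma}$ sums of two elements.
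It is enough to consider $1+a+b$ with $a,b\neq0$.
Let $U$ consist of $1$ and those $x\in H^\times$ with $|a-x|>r^\gamma$ or $|b+x|>r^\gamma$.
Then $|U|\leq2\kappa r^{1-\gamma}+1$.
Apply Lemma \ref{cover lemma} with a fixed $j>1/\gamma$.
It shows that some $(x,y)\in\pi$ has neither entry in $U$.
Then $1\in y-x$, so $1+a+b\subseteq(a-x)+(b+y)$,and the two sets on the right have at most $r^\gamma$ elements each.
This proves the claim.
By induction, a sum of $m\geq2$ elements has size at most $r^{2\gamma(m-2)}k$.

Next we bound $k$.
If $t,t'\in x+y$, then $t-t'$ meets $xE$.
Each element of $H$ lies in $t-t'$ for at most $p+2$ pairs $(t,t')\in H^2$.
Thus
\[
k^2\leq e(p+2),\qquad\text{so}\qquad k\leq r^{1-\alpha/2+o(1)} .
\]

Now let $S=1+\rho$ for any $\rho\in H^\times$.
All of the sets $W(t,t')$ with $t,t'\in S$ lie in $(S-S)^*(E^*)^{-1}$.
Let $B$ be the set of nonzero elements of a largest sum of two elements, so $|B|\geq k/2$.
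By distributivity, $(S-S)B$ is contained in a sum of eight elements, and $EB$ is contained in a sum of four.
Ruzsa's triangle inequality \cite[Section 2.3]{TV} says that $|A_1A_2^{-1}|\,|B|\leq|A_1B|\,|A_2B|$ for subsets of a group.
So we get
\[
|(S-S)^*(E^*)^{-1}|\leq\frac{r^{12\gamma}k\cdot r^{4\gamma}k}{k/2}\leq r^{1-\alpha/2+16\gamma+o(1)}\leq\frac{r}{100}.
\]
Every $s$ with $-\rho s$ outside this set is $\rho$-regular.
Lemma \ref{average lemma} now gives $k\leq21\kappa=r^{o(1)}$.
Then $H$ is a quotient of a finite field by Theorem \ref{main theorem}, a contradiction.
\end{proof}

\section{Numbers of hyperfields with small sums}

By Theorem \ref{main theorem}, for each $k\leq(r/C)^{1/4}$ there is at most one hyperfield of order $r+1$ and width $k$.
The situation is very different once the width reaches the order of $\sqrt r$.

\begin{mythm}\label{examples theorem}
For all sufficiently large odd $r$, there are at least $2^{r^{3/2}/7}$ isomorphism classes of nonquotient hyperfields of order $r+1$ and width at most $22\sqrt r$.
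\end{mythm}

\begin{proof}
Let $\Gamma$ be cyclic of order $r$, with generator $g$.
Let $T\subseteq\Gamma^3$ be invariant under permutations of the entries and under multiplication by $\Gamma$.
Define addition on $\Gamma\cup\{0\}$ by $0+a=a+0=\{a\}$, and for $a,b\in\Gamma$ by $a+b=\{c\colon(a,b,c)\in T\}$, with $0$ adjoined when $a=b$.

As observed by Le and Lowen \cite{LeLowen}, this is a hyperfield provided that $a+b$ and $c+d$ share a nonzero element for all $a,b,c,d\in\Gamma$.
Indeed, that condition says $d\in(a+b)+c$.
So $(a+b)+c$ contains $\Gamma$, and it contains $0$ iff $(a,b,c)\in T$.
This description is symmetric in $a$, $b$ and $c$, which gives associativity.
The other axioms are immediate.

For $\Delta\subseteq\Gamma$, let $T_\Delta$ be the set of all permutations of triples $(a,b,c)$ with $c^2\in ab\Delta$.
Since $r$ is odd, each pair $(a,b)$ is completed to a triple of $T_\Delta$ by at least $|\Delta|$ and at most $3|\Delta|$ elements $c$.
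Put $m=\lceil\sqrt r\,\rceil$, and take
\[
\Delta=\{g^i\colon0\leq i<m\}\cup\{g^{mi}\colon1\leq i\leq m\}.
\]
Then $\Delta\Delta^{-1}=\Gamma$, so any two sets $ab\Delta$ and $cd\Delta$ meet.
Taking a square root of a common element, we see that every invariant $T\supseteq T_\Delta$ gives a hyperfield.

Choose $\Delta'\supseteq\Delta$ of size $7m$.
The set $T_{\Delta'}\setminus T_\Delta$ has at least $mr^2$ triples, and so it contains at least $mr/6$ orbits.
Including any collection of these gives a hyperfield of width at most $21m+1\leq22\sqrt r$.
An isomorphism class contains at most $r$ of these hyperfields, so we have at least $2^{r^{3/2}/6}/r$ classes.

None of them has $1-1=H$, so none is a quotient of an infinite field.
By \cite[Theorem 1.1]{BakerJin}, finite fields with more than $r^4$ elements give at most two quotients of order $r+1$.
So at most $r^4+2$ of our classes are quotients, and the theorem follows.
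\end{proof}

Let $\theta$ be the infimum of the exponents $t$ for which some condition $r\geq C_tk^t$ makes every finite hyperfield a quotient.
We have shown that $2\leq\theta\leq4$, and we expect that $\theta=2$.
When $|1-1|$ is bounded, Theorem \ref{main theorem} already gives the exponent $3$, which corresponds to dimension three in Theorem \ref{CC theorem}.
The exponent $2$ corresponds to projective planes.
As explained in \cite{CC}, the problem there includes the old question of whether a finite projective plane with a regular abelian group of collineations must be Desarguesian.

\end{document}
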